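# QCD Corrections to $b\bar b\to W^\pm H^\mp$ beyond $O(\alpha_s)$: Quark Loops and the Heavy Charged-Higgs Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The QCD corrections to $W^\pm H^\mp$ production in the two-Higgs-doublet model are extended beyond next-to-leading order (NLO). For arbitrary masses we obtain the two-loop corrections from quark loops in the gluon propagator, the complete light-flavour term of the NNLO $b\bar b$ cross section, and all NNLO soft-gluon distributions. For large $\tan\beta$ and $m_{H^\pm}\to\infty$ at fixed $W$ energy, we obtain the complete NNLO cross section in all partonic channels. It is a Born factor times the known coefficient functions of $b\bar b\to$ Higgs, minus one finite tree-level integral. The same formula gives the N³LO cross section, apart from the $O(\alpha_s)$ correction to that integral.

## I. Introduction

A charged Higgs boson is a direct signature of an extended scalar sector. At the LHC it can be produced together with a $W$ boson, through $b\bar b$ annihilation or loop-induced gluon fusion [1]. The annihilation channel dominates at large $\tan\beta$.

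Hollik and Zhu calculated its $O(\alpha_s)$ corrections and found them to be sizeable [2]. Later work treated massless bottom quarks and supersymmetric QCD [3], and added the electroweak corrections [4]. The crossed decay $H^\pm\to Wb\bar b$ is known analytically at NLO [5]. Beyond NLO, Kidonakis derived approximate cross sections from next-to-leading-logarithmic resummation [6]. To our knowledge, no two-loop result exists for this process.

In this paper we go to $O(\alpha_s^2)$ and beyond by dividing the amplitude by the scalar quark form factor. The quotient is finite. We calculate its quark-loop terms with the dispersive method of Ref. [7]. For a heavy charged Higgs boson we determine it to all orders by a soft-emission argument. Such arguments are classical for photons [8], and a soft-$W$ formula for massless emitters was used for $t\bar tW$ production in Ref. [9]. Here the emission involves a massive top quark, and we carry the result through to the inclusive cross section.

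Section II gives the results for arbitrary masses, and Section III treats the heavy limit. The form factors are derived in the Appendix.

## II. Analytic expressions

### A. Virtual corrections

We consider $b(p_1)\bar b(p_2)\to H^-(k_1)W^+(k)$. The bottom quark is massless but keeps its Yukawa coupling. We write $M=m_{H^\pm}$, $w=m_W^2$, and $m$ for the top pole mass, and define

$$K=p_1+p_2,\quad q=k-p_2,\quad s=K^2,\quad t=q^2,\quad \nu=s-M^2-w .$$

The coupling is $a_s=\alpha_s(\mu)/4\pi$, with $n_l=5$ massless flavours. In the conventions of Ref. [2] the Born amplitude is

$$\mathcal M_0=\frac g{\sqrt2}\,\bar v\left[\varepsilon\!\cdot\!K\,(c_RP_R+c_LP_L)-\frac{\not\varepsilon\,(y_b\!\not q\,P_R+y_t\,mP_L)}{t-m^2}\right]u . \tag{1}$$

Here $y_b=h_b\sin\beta$ and $y_t=h_t\cos\beta$, where $h_{b,t}$ are the $\overline{\rm MS}$ Yukawa couplings, and

$$c_{R,L}=h_b\left[-\frac{\cos\alpha\sin(\alpha-\beta)}{s-m_H^2}+\frac{\sin\alpha\cos(\alpha-\beta)}{s-m_h^2}\pm\frac{\sin\beta}{s-m_A^2}\right].$$

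Let $F(s)$ be the renormalized form factor of $O=\bar b_Lb_R$, normalized to one at tree level. We write the full amplitude as

$$\mathcal M=F(s)\,\mathcal R . \tag{2}$$

Infrared singularities depend only on the coloured external legs [10], so $\mathcal R$ is finite at every order. The $s$-channel diagrams equal $F(s)$ times their Born value. Hence only top exchange corrects $\mathcal R$.

We first give the gluon a mass $\lambda$, which need not be small. With four Feynman parameters $x_0,\dots,x_3$ summing to one, define

$$\Lambda=x_0\lambda^2+x_2m^2,\qquad \Delta=\Lambda-x_0x_2t-x_1x_2M^2-x_2x_3w-x_1x_3s-i0 .$$

The integrals needed are:

- $D[f]=\int f/\Delta^2$ over the whole simplex;
- $T_H[f]$, $T_W[f]$, $T_S[f]$, equal to $\int f/\Delta$ over the faces $x_3=0$, $x_1=0$, $x_2=0$, respectively;
- $B[f]=-\int f\ln\Delta$ over the edge $x_1=x_3=0$.

These are combinations of standard one-loop coefficient functions. We abbreviate

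$$\tilde D=D[\Delta+\Lambda],\qquad \hat\Sigma=\frac{B[2+2x_2]-B[2+2x_2]_{t=m^2}}{t-m^2}.$$

The one-loop correction to $\mathcal R$ is $-(g/\sqrt2)\,a_sC_F\,r(\lambda^2)$, with

$$\begin{aligned}
r={}&y_b\,\bar v\left[\frac{X_1\!\not\varepsilon\!\not q+X_2\,\varepsilon\!\cdot\!q}{t-m^2}+X_3\,\varepsilon\!\cdot\!K\right]P_Ru\\
&+y_tm\,\bar v\left[\frac{Y_1\!\not\varepsilon+Y_2\,\varepsilon\!\cdot\!q\not k}{t-m^2}+Y_3\,\varepsilon\!\cdot\!K\not k\right]P_Lu .
\end{aligned}\tag{3}$$

The form factors are

$$\begin{aligned}
X_1={}&2m^2\big(\hat\Sigma-T_H[x_2]\big)-2T_W\big[x_2\big(m^2-x_0(t-w)+2x_2w\big)\big]\\
&-2(\nu+2m^2)\tilde D-2(m^2\nu+2M^2w)D[x_2],\\
X_2={}&-4t\,T_W[x_0x_2],\qquad X_3=4\tilde D,\\
Y_1={}&X_1+(t-m^2)\big(\hat\Sigma-2T_H[x_2]-2(\nu+t)D[x_2]-2D[\Lambda]\big),\\
Y_2={}&-4T_W[x_0x_2]+4(t-m^2)D[x_2(1+x_0)],\qquad Y_3=4D[x_2(1-x_1)].
\end{aligned}\tag{4}$$

Every integral in Eq. (4) is finite at $\lambda=0$ and vanishes for $\lambda\to\infty$.

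At each order, the highest power of $n_l$ in $\mathcal R$ comes from a chain of quark loops in a single gluon line. Products of lower-order terms in $\mathcal M/F$ have fewer powers of $n_l$. A chain of $n$ renormalized loops multiplies the propagator by $[-\frac23n_la_s\ln(\hat\mu^2/(-\ell^2))]^n$, where $\hat\mu^2=e^{5/3}\mu^2$. Since $r(0)$ is finite and $r(\infty)=0$, no further subtraction is needed [7]. Writing the modified propagator as a superposition of massive ones gives

$$\mathcal R\big|_{a_s^{n+1}n_l^n}=-\frac g{\sqrt2}\,C_F\,a_s^{n+1}\Big(-\frac{2n_l}3\Big)^n\,\frac{d^n\hat r}{d\xi^n}\Big|_{\xi=0}, \tag{5}$$

$$\hat r(\xi)=-\frac{\sin\pi\xi}\pi\int_0^\infty\frac{d\lambda^2}{\lambda^2}\Big(\frac{\hat\mu^2}{\lambda^2}\Big)^{\xi}r(\lambda^2).$$

The integral is continued to $\xi=0$ from $-1<\xi<0$. It can be performed under the Feynman integrals. With $\Delta_0=\Delta|_{\lambda=0}$ and $\Omega=x_0\hat\mu^2/\Delta_0$, it amounts to the following replacements in Eq. (4):

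$$\frac1\Delta\to\frac{\Omega^\xi}{\Delta_0},\quad \frac1{\Delta^2}\to\frac{(1+\xi)\Omega^\xi}{\Delta_0^2},\quad \frac{x_0\lambda^2}{\Delta^2}\to-\frac{\xi\,\Omega^\xi}{\Delta_0},\quad -\ln\Delta\to\frac{\Omega^\xi}\xi . \tag{6}$$

A top loop, subtracted at zero momentum, has the spectral density $\rho=(1+2m^2/\lambda^2)\sqrt{1-4m^2/\lambda^2}\;\theta(\lambda^2-4m^2)$. The two-loop quark-loop correction is therefore

$$\boxed{\;\mathcal R^{(2)}_f=-\frac g{\sqrt2}\,\frac23C_Fa_s^2\int_0^\infty\frac{d\lambda^2}{\lambda^2}\Big\{n_l\big[r(\lambda^2)-r(0)\,\theta(\hat\mu^2-\lambda^2)\big]+\rho\,r(\lambda^2)\Big\}.\;} \tag{7}$$

In the same way the top loop multiplies $F$ by

$$F_t=1+\frac43C_Fa_s^2\,s\int\frac{d\lambda^2}{\lambda^2}\,\rho\,T_S[1]. \tag{8}$$

The $s$-independent part of $F_t$ has been absorbed by decoupling the top loop from the Yukawa couplings.

The only other two-loop diagrams with a closed quark loop have both $W$ and $H^-$ on that loop. They are not proportional to $n_l$, and we omit them. They conserve the chirality of the incoming quarks, so Eqs. (7) and (8) are the complete quark-loop correction to the $y_b$ amplitude.

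### B. Real-emission contributions

Let $s$ remain the squared mass of the $WH$ pair, let $\hat s$ be the squared partonic energy, and put $z=s/\hat s$. Consider the production of a neutral scalar of mass $\sqrt s$ coupled to $O$. We write its $\overline{\rm MS}$ cross section in the channel $ab$ as $\sigma_0\,z\,\eta_{ab}(z)$, with $\eta_{b\bar b}=\delta(1-z)+O(a_s)$.

For massless quarks $O$ and $O^\dagger$ do not interfere, and by parity they give equal unpolarized rates. Thus the $\eta_{ab}$ are the coefficient functions of Higgs production in bottom-quark fusion. They are known in all channels at NNLO [11] and N³LO [12].

In the spirit of Ref. [13] we decompose

$$\frac{d\hat\sigma_{ab}}{ds}=\frac{\sigma_R(s)}{\hat s}\,\eta_{ab}(z)+\frac{d\hat\sigma^{\rm rem}_{ab}}{ds},\qquad \sigma_R(s)=\int\frac{dt}{16\pi s^2}\,\overline{|\mathcal R|^2}. \tag{9}$$

We denote the Born value of $\sigma_R$ by $\sigma_B$. By Eq. (2), the first term contains all purely virtual corrections. By soft factorization for colourless final states [14], it also contains all distributions that are singular at $z=1$.

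The $n_l$ term of the remainder follows from tree diagrams. Let $d\hat\sigma^\lambda/ds$ and $\eta^\lambda$ describe the emission of one gluon of mass $\lambda$ in the two processes, and define

$$a_s\,d(\lambda^2)=\frac{d\hat\sigma^\lambda}{ds}-\frac{\sigma_B}{\hat s}\,\eta^\lambda .$$

In the soft and collinear limits, both terms reduce to the same splitting factor times $\sigma_B(s)$. Hence $d(0)$ is finite, and the mass-factorization counterterms of order $n_l$ cancel in the difference. Integrating $g^*\to q\bar q$ at fixed virtuality and renormalizing the coupling gives the same kernel as in Eq. (7):

$$\frac{d\hat\sigma^{\rm rem}_{b\bar b}}{ds}\bigg|_{a_s^2n_l}=\frac23n_la_s^2\int_0^\infty\frac{d\lambda^2}{\lambda^2}\big[d(\lambda^2)-d(0)\,\theta(\hat\mu^2-\lambda^2)\big]. \tag{10}$$

Equations (7), (9) and (10) give the complete $O(\alpha_s^2n_l)$ term of the $b\bar b$ cross section, for all masses and all $z$.

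### C. Hadronic cross section and threshold terms

The hadronic cross section is

$$\frac{d\sigma}{ds}=\sum_{ab}\int dx_1dx_2\,f_a(x_1)f_b(x_2)\,\frac{d\hat\sigma_{ab}}{ds}.$$

Expand $\sigma_R=\sigma_B\sum_n a_s^n\rho_n$, and write the singular part of $\eta_{b\bar b}$ as $\sum_n a_s^n\eta_n$. The singular terms of order $a_s^n$ in Eq. (9) are then $(\sigma_B/\hat s)\sum_j\rho_j\eta_{n-j}$. With both scales equal to $\sqrt s$,

$$\eta_1=C_F\big[16\,\mathcal D_1+(8\zeta_2-4)\,\delta(1-z)\big],\qquad \mathcal D_k=\left[\frac{\ln^k(1-z)}{1-z}\right]_+ .$$

Equation (4) at $\lambda=0$ gives $\rho_1$. This fixes all four $\mathcal D_k$ at NNLO, and all $\mathcal D_k$ except $\mathcal D_1$ at N³LO. Multiplying the resummed $\eta_{b\bar b}$ of Ref. [15] by $1+a_s\rho_1$ raises the resummation to next-to-next-to-leading-logarithmic accuracy.

## III. Results for a heavy charged Higgs boson

We now keep the terms proportional to $h_b^2$, which dominate at large $\tan\beta$. Closed top loops are left out, as in Refs. [11,12]. At NNLO they are restored by Eqs. (7) and (8).

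Let $E\sim m_W$ be the $W$ energy in the rest frame of the pair, and let $\delta=E/M\to0$. Then $s-M^2$ and $t$ are of order $\delta M^2$. We allow $m^2$ to be as large as $\delta M^2$, and define $\tau=-t/m^2$.

Our input is the standard leading-power factorization of QCD amplitudes [16], which has three parts:

1. A hard coefficient multiplies one collinear field for each direction $n_i$. Additional fields and soft quarks are power suppressed.
2. Soft gluons decouple into Wilson lines that depend only on directions and colours.
3. A gauge field with momentum of order $\delta M$ couples to the collinear sector $i$ through its component $n_i\!\cdot\!W$, evaluated along $n_i$. This emission is enhanced by $1/\delta$ relative to emission from the hard part.

The $H^-$ couples to $\bar t_Lb_R$. With no top quark in the final state, the top line starting at this vertex must end at the $W$ vertex. A closed loop containing both vertices would require a bottom mass. The $W$ is therefore attached to the left-handed part of the open quark line that carries the Yukawa vertex. In particular, emission from closed loops, which corrects the soft-photon theorem [17], is absent.

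The mass $m$ is negligible in the hard coefficient, which thus equals that of $O$. The $W$ is colourless, so the soft-gluon Wilson lines are also those of $O$. Only the collinear sector containing the left-handed line differs.

For the $2\to2$ amplitude, all other factors cancel in $\mathcal M/F$. The remaining collinear factor is linear in $n_2\!\cdot\!\varepsilon$ and depends on $k$ only through $n_2\!\cdot\!k$. Boost invariance along $p_2$ then gives, to all orders in $\alpha_s$ and at leading power in $\delta$,

$$\mathcal R=\frac g{\sqrt2}\,\bar v\left[\varepsilon\!\cdot\!K\,(c_RP_R+c_LP_L)-\frac{2y_b\,\varepsilon\!\cdot\!q}{t-m^2}\,J(\tau)\,P_R\right]u . \tag{11}$$

The function $J$ is independent of $M$ and of the polarization.

The exact result (4) confirms this form. The parameter $x_1$ enters $\Delta$ with a coefficient of order $M^2$. Up to logarithms, $\tilde D$ and $T_H[x_2]$ are thus $O(1/M^2)$, and $D[x_2]$ is $O(1/\delta M^4)$. All of them drop out at leading power, as does $w$. Since $\bar v\!\not\varepsilon\!\not q\,u\to2\,\varepsilon\!\cdot\!q\,\bar vu$, what remains is

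$$X_1+\tfrac12X_2=2m^2\big(\hat\Sigma-T_W[x_2]\big)_{w=0}. \tag{12}$$

Applying Eq. (6), as detailed in the Appendix, we find

$$J=1+a_sC_FJ_1-\tfrac23n_l\,a_s^2C_FJ_2+\dots,\qquad L=\ln(1+\tau),$$

$$J_1=\frac{4L}\tau,\qquad J_2=\frac{4L}\tau\Big(\ln\frac{\hat\mu^2}{m^2}-L\Big)+\frac{(\tau-1)L}{\tau^2}+\frac1\tau+\frac{6\,[\zeta_2-{\rm Li}_2(-\tau)]}{1+\tau}. \tag{13}$$

We next let $M\to\infty$ at fixed $E$ and $m$, so that $\tau\to\infty$. The top quark is then off shell by $O(ME)\gg m^2$, and its mass can be dropped. An on-shell decay $t\to bW$ would require a $b$ quark with energy at most $(m^2-w)/[2(E-|\mathbf k|)]$. This is a soft-quark region and is power suppressed, whether or not the resonance is subtracted as in Ref. [2].

For $m=0$, each collinear Lagrangian is invariant under flavour rotations of the left-handed doublet that vary only along $n_i$. Rotating by the Wilson line of $n_i\!\cdot\!W$ removes the $W$ from the Lagrangian and leaves this Wilson line at the hard vertex. To first order in $g$, it turns $\bar t_Lb_R$ into $O$ and supplies an eikonal factor. Hence $J\to1$ at every order, in agreement with Eq. (13).

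This rotation does not depend on the number or the virtuality of the collinear partons, so it applies to real radiation as well. For example, let a collinear gluon leave the antiquark with momentum fraction $x$ and virtuality $d_g$, and put $d_W=-2p_2\!\cdot\!k$. The two orders of emission add up to

$$\frac1{d_g+xd_W}\Big(\frac1{d_W}+\frac x{d_g}\Big)=\frac1{d_Wd_g}$$

for any ratio $d_g/d_W$.

For an arbitrary partonic process, let $A$ and $\bar A$ be the amplitudes of $O$ and $O^\dagger$. Write $A=\sum_iA_i$, where $A_i$ collects the diagrams in which the left-handed end of the Yukawa line is the external parton $i$. Then

$$\mathcal M=\frac g{\sqrt2}\Big[\varepsilon\!\cdot\!K\,(c_RA+c_L\bar A)-y_b\sum_i\varepsilon\!\cdot\!N_i\,A_i\Big],\qquad N_i=\frac{p_i}{p_i\!\cdot\!k}. \tag{14}$$

The phase space factorizes into the production of $K$ and the two-body decay $K\to WH$. Let $\langle\cdots\rangle$ denote the polarization sum combined with the average over the $W$ direction in the rest frame of $K$. Because $N_i^2=0$ and $N_i\!\cdot\!k=1$,

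$$\langle\varepsilon\!\cdot\!N_i\;\varepsilon^*\!\cdot\!N_j\rangle=\frac1w-\omega_{ij},\qquad \omega_{ij}=\int_0^1\frac{(1-\cos\theta_{ij})\,dx}{w+2x(1-x)\,\mathbf k^2(1-\cos\theta_{ij})}. \tag{15}$$

Here $\theta_{ij}$ is the angle between the two partons, and $\omega_{ij}$ is the angular average of $N_i\!\cdot\!N_j$, obtained with one Feynman parameter.

By rotational invariance, $\langle\varepsilon\!\cdot\!K\;\varepsilon^*\!\cdot\!N_i\rangle$ does not depend on $p_i$. Also, $\omega_{ii}=0$. All terms of the averaged square of Eq. (14) therefore combine into the Born factor

$$\mathcal B=\big\langle|c_R\,\varepsilon\!\cdot\!K-y_b\,\varepsilon\!\cdot\!N_2|^2+|c_L\,\varepsilon\!\cdot\!K|^2\big\rangle$$

times the rate for $O$, except for the $\omega_{ij}$ terms with $i\ne j$. The collinear counterterms are those of $\eta_{ab}$. To all orders in $\alpha_s$, and up to powers of $1/M$, we obtain

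$$\boxed{\;\frac{d\hat\sigma_{ab}}{ds}=\frac{\sigma_B}{\hat s}\Big[\eta_{ab}(z)-\frac{y_b^2}{\mathcal B}\,\eta^{\rm int}_{ab}(z)\Big],\qquad \sigma_B=\frac{g^2\,\mathcal B\,|\mathbf k|}{192\pi\sqrt s}.\;} \tag{16}$$

The function $\eta^{\rm int}_{ab}$ is defined like $\eta_{ab}$, with $|A|^2$ replaced by $\sum_{i\ne j}\omega_{ij}A_iA_j^*$.

In the heavy limit of the minimal supersymmetric model, $c_R=2y_b/(s-M^2)$ and $c_L=0$. With $v=|\mathbf k|/E$ this gives

$$\mathcal B=\frac{y_b^2}{E^2}\Big[\frac1v\ln\frac{1+v}{1-v}-1\Big].$$

The interference term needs two bottom-quark lines. It therefore starts at $O(\alpha_s^2)$, in the channels $b\bar b$, $bb$ and $\bar b\bar b$. Take all partons outgoing. Let $i,j$ be the two left-handed quarks, $R$ the right-handed end of the Yukawa line, and $r$ the remaining antiquark. With $\ell=p_j+p_r$, and up to a common phase,

$$A_i=\frac{g_s^2}{\ell^2}\;\bar u_i\Big[\frac{\gamma^\mu(\not p_i+\not\ell)}{(p_i+\ell)^2}-\frac{(\not p_R+\not\ell)\gamma^\mu}{(p_R+\ell)^2}\Big]T^aP_Rv_R\;\;\bar u_j\gamma_\mu T^aP_Lv_r ,\qquad A_j=-A_i|_{i\leftrightarrow j}. \tag{17}$$

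The product $A_iA_j^*$ has the colour factor $C_F(C_F-C_A/2)$. Its weighted integral is finite, as the singular limits show:

- For $j\parallel r$, for $j\parallel r\parallel R$, and for $j,r$ both soft, only $A_i$ has its leading singularity. The product is integrable. The same holds with $i$ and $j$ exchanged.
- A single soft quark gives an integrable singularity.
- For $i\parallel j\parallel r$ the product diverges logarithmically, but $\omega_{ij}$ vanishes like $\theta_{ij}^2$.

Thus Eqs. (15)–(17), with the coefficient functions of Ref. [11] and the factor (8), give the complete NNLO cross section in this limit.

With Ref. [12], Eq. (16) also gives the N³LO cross section for five massless flavours. Only the $O(\alpha_s)$ correction to $\eta^{\rm int}$ is missing there. That correction is confined to the three channels above and to $bg$ and $\bar bg$, and it contains no distribution singular at $z=1$.

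The limit is approached slowly. For $M=1$ TeV and a $W$ at rest, $\tau\simeq Mm_W/m^2\simeq2.7$. At such masses the exact Born term, Eqs. (4) and (7) should be retained, and the limit used only for the remaining terms.

## IV. Conclusion

We have extended the QCD corrections to $b\bar b\to W^\pm H^\mp$ beyond NLO in two directions. For arbitrary masses, we have obtained the two-loop quark-loop insertions, their leading-$n_l$ continuation to all orders, the full $O(\alpha_s^2n_l)$ term of the $b\bar b$ cross section, and all NNLO plus distributions. For a heavy charged Higgs boson at large $\tan\beta$, Eq. (16) gives the $W$ energy spectrum at $E\ll M$ completely at NNLO. It gives the spectrum at N³LO up to one identical-quark term.

This is not a complete NNLO calculation at finite $M$. That would require the two-loop diagrams without quark loops, those with both bosons on a closed loop, and the rest of the remainder in Eq. (9). Section III rests on the standard factorization of Ref. [16] and does not cover hard $W$ bosons. We have not carried out a numerical study.

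## V. Appendix

Here we derive Eq. (4). Put $e=\varepsilon\!\cdot\!q$ and

$$L_1=\ell+p_1,\qquad L_2=\ell+q,\qquad L_3=\ell-p_2 .$$

The denominators are $d_0=\ell^2-\lambda^2$, $d_1=L_1^2$, $d_2=L_2^2-m^2$ and $d_3=L_3^2$, with Feynman parameters $x_0,\dots,x_3$. A gluon spanning part of the quark line contributes $a_sC_F\int\frac{d^D\ell}{i\pi^2}\,\gamma^\alpha\cdots\gamma_\alpha/d_0$.

We omit the projectors. Strings with an even number of Dirac matrices then belong to $y_bP_R$, and odd strings to $y_tP_L$. We use dimensional reduction, which does not affect the finite ratio. Ultraviolet poles, external-leg factors and the Yukawa counterterm cancel in this ratio and are dropped. All expressions are understood between the external spinors.

Let $b_0=1-\ln\lambda^2$. The identity $4L_3\!\cdot\!L_1=2(d_1+d_3-s)$ gives the vertex correction to $F$:

$$f=4b_0+2s\,T_S[1].$$

Likewise, $4L_2\!\cdot\!L_1=2(d_1+d_2+m^2-M^2)$ gives the $H^-$ vertex:

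$$2B[1]+2b_0+2(M^2-m^2)T_H[1]-2m\!\not q\,T_H[x_2].$$

The self-energy and the pole-mass counterterm change $S=(\not q-m)^{-1}$ by

$$-2B[x_0]\,S+m(t-m^2)\,\hat\Sigma\,S^2 .$$

The $W$ vertex has the numerator $-2\not L_2\!\not\varepsilon\!\not L_3+4m\,\varepsilon\!\cdot\!L_3$. It equals

$$G\!\not\varepsilon+4e\big(T_W[x_0(1-x_2)]\not k-m\,T_W[x_0]\big),$$

$$G=U-1+2T_W\big[(1-x_2)\big(x_2w-x_0(t-w)\big)\big],\qquad U=-2\int_{x_1=0}\ln\Delta .$$

The box numerator is $\gamma^\alpha\!\not L_3\!\not\varepsilon\,(\not L_2+m)\not L_1\gamma_\alpha$. Its even part is $4(\Gamma_0-\Gamma_4)$, where $\Gamma_0$ and $\Gamma_4$ are the scalar and the totally antisymmetric parts of $\not L_3\!\not\varepsilon\!\not L_2\!\not L_1$. Both are at most linear in $\ell$ once denominators are cancelled. Under the integral $L_3\to-x_0p_2-x_1K-x_2k$. With $\kappa=w-M^2-s$,

$$2\Gamma_0=\varepsilon\!\cdot\!L_3\,(2d_1+\kappa)-\varepsilon\!\cdot\!K\,(d_2+d_3+m^2-w),$$

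$$2\Gamma_4\to x_0\big[\kappa e-(t-w)\,\varepsilon\!\cdot\!K+s\!\not\varepsilon\!\not q\big].$$

The even part of the box is therefore

$$-2sD[x_0]\not\varepsilon\!\not q-4e\,T_W[x_0]+2\,\varepsilon\!\cdot\!K\big(T_S[1]+T_H[1]-D[m^2-w+\kappa x_1-(t-w)x_0]\big).$$

The odd part has the numerator $-2m\!\not L_1\!\not\varepsilon\!\not L_3$ and gives

$$-2m\,D[sx_0+(\nu+t)x_2+\Lambda]\not\varepsilon+4m\big(e\,D[x_2(1+x_0)]+\varepsilon\!\cdot\!K\,D[x_2(1-x_1)]\big)\not k .$$

We add these contributions and subtract $f$ times the tree diagram. This yields $X_2$, $Y_2$, $Y_3$ and $Y_1-X_1$ directly, together with

$$\begin{aligned}X_1={}&2B[x_2]-2b_0+2(M^2-m^2)T_H[1]+2m^2\big(\hat\Sigma-T_H[x_2]\big)\\&+G+2s\big((m^2-t)D[x_0]-T_S[1]\big).\end{aligned}$$

The infrared-singular integrals cancel through two sets of identities. For the first, make $\Delta$ homogeneous by replacing $\Lambda$ with $\Lambda\sum x_i$, and integrate $\partial_j[(\Delta\sum x_i)^{-1}]$ for $j=3,1,2$:

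$$\begin{aligned}T_H[1]&=\tilde D-D[wx_2+sx_1],\qquad T_W[1]=\tilde D-D[M^2x_2+sx_3],\\ T_S[1]&=\tilde D+D[(m^2-t)x_0+(m^2-M^2)x_1+m^2x_2+(m^2-w)x_3].\end{aligned}$$

These give $X_3=4\tilde D$ and remove $T_S[1]$, $T_H[1]$ and $D[x_0]$ from $X_1$.

For the second set, work on the face $x_1=0$ with $x_3=1-x_0-x_2$, and let $\Delta'=\partial_2\Delta=m^2-w-x_0(t-w)+2x_2w$. Integrating $\partial_2\ln\Delta$, $x_2\partial_2\ln\Delta$ and $x_0\partial_0\ln\Delta$ by parts, and using $T_W[\Delta]=\frac12$, we get

$$T_W[\Delta']=b_0-B[1],\qquad U=2B[x_2]+2T_W[x_2\Delta'],$$

$$2B[x_2-x_0]-1=2T_W\big[x_2\big(x_0(t-w)-2m^2+2w-3x_2w\big)\big].$$

Substitution gives $X_1$ in the form (4).

Two checks are available. For $m=w=\lambda=0$ one has $X_1=-1-2\nu D[\Delta]$, $X_2=2$ and $X_3=4D[\Delta]$. Then $r$ vanishes for $\varepsilon\to k$, as current conservation requires. For $\lambda\to0$, our box reproduces the box form factors $f_2$, $f_3$, $f_8$ and $f_{12}$ of Ref. [2] at $m_b=0$.

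Finally we derive Eq. (13). Put $x=x_0$ and $Z_\tau=x/[(1-x)(1+x\tau)]$. The replacements (6) turn Eq. (12) into

$$-2\Big(\frac{\hat\mu^2}{m^2}\Big)^\xi\int_0^1dx\left[\frac{(4-2x)(Z_\tau^\xi-Z_{-1}^\xi)}{\xi\,(1+\tau)}+\frac{(1-x)\,Z_\tau^\xi}{(1-\xi)(1+x\tau)}\right]=J_1+\xi J_2+\dots$$

At $\xi=0$ the two terms contribute $2[(3\tau+1)L-\tau]/\tau^2$ and $-2[(1+\tau)L-\tau]/\tau^2$. Their sum is $J_1$.

At order $\xi$ we use $\int_0^1dx\,\ln Z_\tau/(1+x\tau)=-L^2/\tau$. It gives

$$\int_0^1dx\,\frac{(1-x)(1+\ln Z_\tau)}{1+x\tau}=\frac{(1+\tau)(2L-L^2)}{\tau^2}-\frac2\tau .$$

After differentiating with respect to $\tau$ and integrating back from $\tau=-1$, it also gives

$$\int_0^1dx\,\frac{(2-x)(\ln^2Z_\tau-\ln^2Z_{-1})}{1+\tau}=\frac{(3\tau+1)L^2}{\tau^2}-\frac{(5\tau+3)L}{2\tau^2}+\frac3{2\tau}-\frac{3\,[\zeta_2-{\rm Li}_2(-\tau)]}{1+\tau}.$$

Multiplying the sum of these two integrals by $-2$ and adding $J_1\ln(\hat\mu^2/m^2)$ yields $J_2$.
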